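\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{Mean-Field Planning beyond Quadratic Costs:\\
Bridges, Corners, and Non-Existence of Classical Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
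\maketitle

\begin{abstract}
The second-order mean-field planning problem asks for a terminal cost under which a population of optimizing agents moves from one prescribed density to another. Lions showed that smooth positive densities give a smooth solution when the Hamiltonian is quadratic. We prove that this fails for general uniformly convex Hamiltonians, in every dimension. One smooth radial Hamiltonian, equal to $|p|^2/2$ outside a ball, gives counterexamples for every horizon and every smooth nondecreasing local coupling: the terminal cost of the unique solution has corners. The same happens when the terminal constraint is replaced by an entropic penalty. The result is sharp in the H\"older scale for this class of Hamiltonians. The proofs freeze the non-quadratic part of the Hamiltonian into a reference diffusion, which turns the problem into a Schr\"odinger bridge. A jump in the score of this diffusion can then reproduce itself.
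\end{abstract}

\tableofcontents

\section{Introduction}

We consider the mean-field game system
\begin{equation}\label{eq:mfg}
\left\{\begin{aligned}
&-\partial_tu-\tfrac12\Delta u+H(Du)=f(m),\\
&\partial_tm-\tfrac12\Delta m-\dv\bigl(m\,DH(Du)\bigr)=0,\\
&m(0)=m_0,
\end{aligned}\right.
\qquad\text{on }(0,T)\times\T^d .
\end{equation}
Here $u$ is the value function of an agent who controls the drift of a Brownian motion, $-DH(Du)$ is the optimal feedback, and $m$ is the density of the agents. In the planning problem the terminal cost $u(T)$ is unknown, and one prescribes instead
\begin{equation}\label{eq:hard}
m(T)=m_1 .
\end{equation}
The densities $m_0$ and $m_1$ are always smooth and positive.

Lions \cite{Lions} introduced this problem and obtained smooth solutions for $H(p)=|p|^2/2$ and for perturbations of it. General Hamiltonians were left open; see the introductions of \cite{ACC,Por}. Porretta \cite{Por} then constructed weak solutions for convex Hamiltonians of quadratic growth. The remaining question is the following.
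\begin{quote}
\emph{Let $H$ be smooth with $cI\le D^2H\le CI$, and let $f$ be smooth, bounded and nondecreasing. Does \eqref{eq:mfg}--\eqref{eq:hard} have a classical solution?}
\end{quote}
To our knowledge it has been open even for $d=1$ and $f=0$. We answer it in the negative.

Our existence proof (Theorem~\ref{thm:A}) adapts an idea of Bayraktar, Ding and Horikawa \cite{BDH}, who study a kinetic planning problem with quadratic control cost. They freeze the interaction in the drift of a reference diffusion. The frozen problem is a Schr\"odinger bridge, Gaussian bounds control it uniformly in the frozen drift, and a fixed point gives an equilibrium. Regularity is read off from the score, that is, the logarithmic gradient of the reference density.

We freeze a different quantity. Write $H(p)=\frac12|p|^2+K(p)$ and give the reference diffusion the drift $b=-DK(Du)$. What remains is again a bridge, so that $m=\varphi\psi$ with $\psi=e^{-u}$, where $\varphi$ solves the forward equation of the reference diffusion with a potential. The constraint \eqref{eq:hard} becomes
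\begin{equation}\label{eq:score}
Du(T)=D\log\varphi(T)-D\log m_1 .
\end{equation}
The scheme of \cite{BDH} now gives solutions that are almost Lipschitz.

\begin{thmintro}[Theorem~\ref{thm:exist}]\label{thm:A}
If $K$ is smooth with compact support and $f$ is smooth and bounded, the planning problem has a solution that is smooth for $0<t<T$ and belongs to $C^\alpha$ in space, uniformly up to $t=T$, for every $\alpha<1$.
\end{thmintro}

When $K=0$, the function $\varphi$ is smoothed by the heat equation, and \eqref{eq:score} passes this regularity to $u(T)$. When $K\neq0$, the score $D\log\varphi$ is exactly as regular as the frozen drift, which is exactly as regular as $Du$. Nothing is gained around this loop. Our main result shows that a discontinuity can survive in it.

\begin{thmintro}[Theorem~\ref{thm:hard}]\label{thm:B}
In every dimension there is a smooth, radial, uniformly convex $H$, equal to $|p|^2/2$ outside a ball, with the following property. For every $T>0$ and every smooth nondecreasing $f$, there are smooth positive densities $m_0,m_1$ for which \eqref{eq:mfg}--\eqref{eq:hard} has no classical solution. The unique solution is Lipschitz in space, and $u(T)\notin C^1$.
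\end{thmintro}

One might blame the hard constraint. The entropic penalty used in \cite{BDH} replaces it by the terminal cost
\begin{equation}\label{eq:soft}
u(T)=\lambda\log\frac{m(T)}{m_1},\qquad 0<\lambda<\infty,
\end{equation}
which is smooth and strictly increasing in $m(T)$. This does not restore regularity.

\begin{thmintro}[Theorem~\ref{thm:soft}]\label{thm:C}
For the same $H$ and every $\lambda\ge1$, there are smooth positive $m_0,m_1$ for which the monotone mean-field game \eqref{eq:mfg}, \eqref{eq:soft} has no classical solution. Both $u(T)$ and $m(T)$ have corners.
\end{thmintro}

Theorems~\ref{thm:B} and~\ref{thm:C} are the contribution of this paper. We include Theorem~\ref{thm:A} to show that they are sharp. Its proof is an adaptation of known arguments.

\subsection{Related literature}

\paragraph{The planning problem.}
For first-order problems, smooth solutions are known for general Hamiltonians under suitable assumptions on the coupling \cite{Lions,MM,Por23}, and weak solutions are constructed in \cite{GMST,OPS}. The smooth theory uses a reduction to a scalar elliptic equation in space-time. For second-order problems the smooth theory uses the Hopf--Cole transform \cite{Lions,Gue}, which is tied to the quadratic Hamiltonian. Penalization of the terminal constraint goes back to \cite{ACC,Por}.

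Lions's perturbative condition is sometimes quoted in the form $|D^2H(p)-cI|\le C(1+|p|^2)^{-1/2}$. Our Hamiltonian satisfies this with a large $C$. Hence that condition cannot give smoothness up to $t=T$ unless $C$ is restricted. We have not seen a written proof of the perturbative statement, and we do not know which restriction or notion of solution it was meant to carry.

\paragraph{Bridges and stochastic optimal transport.}
The factorization $m=\varphi\psi$ is Schr\"odinger's, and the alternating update of its factors is due to Fortet \cite{For}. Entropic soft constraints are studied in \cite{GZZ,BDH}. For $f=0$, the system \eqref{eq:mfg}--\eqref{eq:hard} is the optimality system of the stochastic transport problem of Mikami and Thieullen \cite{MT}. Theorem~\ref{thm:B} shows that its potentials need not be $C^1$, even for a smooth uniformly convex cost and smooth positive marginals on a circle.

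\paragraph{Singular solutions of convex problems.}
Fitting a convex integrand to a homogeneous singular function is a familiar method in the vectorial calculus of variations \cite{SY,MS}. We use it for the leading term of our solution. The correction terms are handled by choosing a weight that avoids the zeros of a Mellin symbol, as in Kondrat'ev's theory of corners \cite{Kon}.

\subsection{Organization of the paper}
Section~\ref{sec:setting} contains the bridge formulation and the precise statements. Section~\ref{sec:overview} explains the mechanism, Section~\ref{sec:proofs} gives the proofs, and Section~\ref{sec:future} lists what remains open. Routine arguments are collected in Appendix~\ref{app}.

\section{Settings and main results}\label{sec:setting}

\subsection{Notation}
We write $\T^d=(\R/2\pi\Z)^d$. Integrals over $\T^d$ use the normalized Lebesgue measure. The heat semigroup is $P_s=e^{s\Delta/2}$. In dimension one, $G_s$ is its kernel on $\R$, $G=G_1$, and $\partial=\partial_x$. The H\"older seminorm in space is $[\,\cdot\,]_\gamma$. The constant $C$ may change from line to line.

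We use the interior estimates for the operators $\partial_t\pm\frac12\Delta$ in the parabolic H\"older scale. If the source is a spatial derivative of order $j\le2$ of a $C^{k+\alpha}$ function, a bounded distributional solution is locally $C^{k+2-j+\alpha}$. If the source is a derivative of order $j\le1$ of a bounded function, the solution is locally $C^{1-j+\alpha}$ for every $\alpha<1$. We call their repeated use \emph{bootstrapping}.

The conditions \eqref{eq:hard} and \eqref{eq:soft} are the cases $\lambda=\infty$ and $\lambda<\infty$ of
\begin{equation}\label{eq:term}
m(T)=m_1e^{u(T)/\lambda}.
\end{equation}
We put $\rho:=1+1/\lambda$.

\subsection{Solutions and their bridge form}
Throughout, $H(p)=\frac12|p|^2+K(p)$ with $K\in C_c^\infty(\R^d)$, the coupling $f$ belongs to $C^\infty((0,\infty))$, and $m_0,m_1$ are smooth positive probability densities.

\begin{definition}
A \emph{solution} is a pair of continuous functions $(u,m)$ on $[0,T]\times\T^d$, with $m>0$, that is $C^{1,2}$ on $(0,T)\times\T^d$ and satisfies \eqref{eq:mfg} and \eqref{eq:term}. It is \emph{classical} if also $u(T)\in C^1(\T^d)$.
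\end{definition}

Every solution that is $C^{1,2}$ on the closed cylinder is classical in this sense, so the weak requirement only strengthens our negative results.

\begin{lemma}\label{lem:bridge}
Let $u$ and $m>0$ be smooth on $(0,T)\times\T^d$. Set $\psi=e^{-u}$, $\varphi=me^{u}$ and
\begin{equation}\label{eq:frozen}
b=-DK(Du),\qquad V=K(Du)-Du\cdot DK(Du)-f(m).
\end{equation}
The two equations in \eqref{eq:mfg} are equivalent to
\begin{equation}\label{eq:bridge}
\partial_t\psi+\tfrac12\Delta\psi+b\cdot D\psi+V\psi=0,\qquad
\partial_t\varphi-\tfrac12\Delta\varphi+\dv(b\varphi)-V\varphi=0 .
\end{equation}
The condition \eqref{eq:term} reads $\psi(T)^\rho\varphi(T)=m_1$.
\end{lemma}

\begin{proof}
Call the left-hand sides in \eqref{eq:bridge} $e_1$ and $e_2$. Then
\[
e_1=\psi\bigl(-\partial_tu-\tfrac12\Delta u+H(Du)-f(m)\bigr),\qquad
\varphi e_1+\psi e_2=\partial_tm-\tfrac12\Delta m-\dv\bigl(m\,DH(Du)\bigr).
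\]
The last assertion follows from the definitions.
\end{proof}

The next statement is the uniqueness argument of Lasry and Lions \cite{LL}. Appendix~\ref{app:unique} checks it for our notion of solution.

\begin{proposition}\label{prop:unique}
If $H$ is strictly convex and $f$ is nondecreasing, any two solutions have the same $m$, and their functions $u$ differ by a constant.
\end{proposition}

\begin{theorem}\label{thm:exist}
Let $f$ be bounded and $\lambda\in(0,\infty]$. There is a solution that is smooth on $(0,T)\times\T^d$ and satisfies
\[
\sup_{0\le t\le T}\bigl([u(t)]_\alpha+[m(t)]_\alpha\bigr)<\infty\qquad\text{for every }\alpha\in(0,1).
\]
\end{theorem}

\subsection{Hard constraint problem}

\begin{theorem}\label{thm:hard}
For every $d\ge1$ there is a radial $K\in C_c^\infty(\R^d)$ with $D^2H\ge\frac12I$ for which the following holds. Let $\lambda=\infty$, $T>0$, $\eta>0$, and let $f$ be nondecreasing. There are smooth positive probability densities $m_0,m_1$, with $\|m_i-1\|_\infty\le\eta$, and a solution $(u,m)$ with $Du$ bounded, such that
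\begin{equation}\label{eq:corner}
\partial_{x_1}u(T,x)=a\sgn(\sin nx_1)+v(nx_1)
\end{equation}
for some $a\ge1$, some integer $n\ge1$ and some continuous periodic function $v$. There is no classical solution for these data.
\end{theorem}

\subsection{Soft constraint problem}

\begin{theorem}\label{thm:soft}
With the same $K$, the conclusions of Theorem~\ref{thm:hard} hold for every $\lambda\in[1,\infty)$. In this case $m(T)\notin C^1(\T^d)$ as well.
\end{theorem}

\section{Overview of the proofs}\label{sec:overview}

\subsection{Theorem~\ref{thm:exist}}
The coefficients in \eqref{eq:frozen} are bounded whatever $u$ is, because $K$ has compact support. Gaussian estimates therefore bound $\varphi$ and $\psi$ from above and below, uniformly in the frozen coefficients. Schauder's theorem then applies to the coefficients and the terminal value of $\psi$ together.

\subsection{Theorems~\ref{thm:hard} and~\ref{thm:soft}}
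We look for a solution that depends only on $s=n^2(T-t)$ and $x=nx_1$, and we put $\eps=1/n$. From now on $K$ and $H$ also denote their restrictions to the first axis. By Lemma~\ref{lem:bridge}, the gradient $W=\partial_{x_1}u$ and the score $Z=\partial_{x_1}\log\varphi$ should satisfy
\begin{equation}\label{eq:WZ}
\partial_sW-\tfrac12\partial^2W=\eps\,\partial F_1,\qquad
-\partial_sZ-\tfrac12\partial^2Z=\partial^2\bigl(K'(W)\bigr)+\eps\,\partial F_2,
\end{equation}
where
\begin{equation}\label{eq:F}
F_1=f(m)-H(W),\qquad F_2=\tfrac12Z^2+(Z-W)K'(W)+K(W)-f(m).
\end{equation}
The density is recovered from $\partial\log m=\eps(Z-W)$. The target $m_1$ is smooth exactly when
\begin{equation}\label{eq:goal}
Z(0,\cdot)-\rho W(0,\cdot)\in C^\infty .
\end{equation}

For $\eps=0$ the system is triangular. If $W(0)=a\sgn x$, then $Z(0)=J(a)\sgn x$, where $J(a)$ is an average of $K''$ against an explicit weight. This weight changes sign. We can therefore arrange $J(a)=\rho a$ while keeping $H$ uniformly convex, and then the two jumps in \eqref{eq:goal} cancel.

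Here is a heuristic reason for the change of sign. A convex corner in $u(T)$ attracts the agents, and for a quadratic Hamiltonian this creates a peak in $m(T)$. If $K''$ is concentrated near slopes slightly smaller than $a$, the additional drift compresses mass along two parabolas $x=\pm R\sqrt s$. These parabolas move fastest near their tip, so they deposit the least mass there. This creates a valley, which can cancel the peak.

For $\eps>0$, further singular terms appear at the corners. We remove all of them at once. The linearization of \eqref{eq:goal} is, up to smoothing terms, a convolution in $\log|x|$ at each corner. On a suitable H\"older space it has a right inverse modulo $C^\infty$. This is enough, because we may choose any smooth $m_1$. A contraction argument then gives an exact solution.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:exist}}

\subsubsection*{Step 1: The frozen bridge}
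Let $M=\sup_p\bigl(|DK(p)|+|K(p)-p\cdot DK(p)|\bigr)+\sup|f|$. For measurable $b,V$ bounded by $M$, we read \eqref{eq:bridge} in Duhamel form:
\begin{equation}\label{eq:duhamel}
\begin{aligned}
\psi(t)&=P_{T-t}\psi(T)+\int_t^TP_{r-t}(b\cdot D\psi+V\psi)(r)\,dr,\\
\varphi(t)&=P_t\varphi(0)+\int_0^t\bigl[P_{t-r}(V\varphi)(r)-\dv P_{t-r}(b\varphi)(r)\bigr]dr .
\end{aligned}
\end{equation}
The two equations are adjoint. By Aronson's theorem \cite{Aro}, their fundamental solution on $\R^d$, over a time $\tau\le T$, lies between $C^{-1}\tau^{-d/2}e^{-C|x-y|^2/\tau}$ and $C\tau^{-d/2}e^{-|x-y|^2/(C\tau)}$, with $C=C(d,T,M)$. Hence there is $C_0=C_0(d,T,M)$ with two properties. A periodic solution of either equation with a positive datum stays between $C_0^{-1}$ times the minimum and $C_0$ times the maximum of that datum. Moreover,
\begin{equation}\label{eq:ratio}
C_0^{-1}\int\varphi(0)\le\varphi(T,x)\le C_0\int\varphi(0).
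\end{equation}

Put $C_1=C_0^2\max m_1/\min m_1$. Let $\mc E\subset L^1\times L^1\times C(\T^d)$ be the closed convex set of triples $(b,V,g)$ with $|b|,|V|\le M$ and $C_1^{-1}\le g\le C_1$. Given such a triple, solve for $\psi$ with $\psi(T)=g$, and then for $\varphi$ with $\varphi(0)=m_0/\psi(0)$. Set $u=-\log\psi$ and $m=\varphi\psi$. Define the new $b$ and $V$ by \eqref{eq:frozen}, and the new $g$ as the multiple of $(m_1/\varphi(T))^{1/\rho}$ with integral one. By \eqref{eq:ratio}, this defines a map from $\mc E$ to itself.

\subsubsection*{Step 2: The fixed point}
All bounds in this step are uniform on $\mc E$. The functions $\varphi$ and $\psi$ are bounded above and bounded away from zero. The estimate $\|DP_\tau h\|_\infty\le C\tau^{-1/2}\|h\|_\infty$ and the singular Gronwall lemma give
\begin{equation}\label{eq:Dpsi}
\|D\psi(t)\|_\infty\le C(T-t)^{-1/2}.
\end{equation}
Thus $\psi$ and $D\psi$ are uniformly H\"older on $[0,T']\times\T^d$ for each $T'<T$, and $\varphi(0)$ is bounded in $C^1$. By \eqref{eq:duhamel}, $\varphi$ is bounded in the parabolic class $C^\alpha$ on the closed cylinder, for every $\alpha<1$. So our map has relatively compact range.

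It is also continuous. Any convergent sequence in $\mc E$ has a subsequence along which $b,V$ converge almost everywhere and $\psi,D\psi,\varphi$ converge locally uniformly. By dominated convergence the limits solve \eqref{eq:duhamel}, whose solutions are unique by Gronwall's lemma. Schauder's theorem now gives a fixed point.

At the fixed point, bootstrapping in \eqref{eq:frozen}--\eqref{eq:bridge} shows that $\varphi$ and $\psi$ are smooth for $0<t<T$. By Lemma~\ref{lem:bridge}, $(u,m)$ solves \eqref{eq:mfg}, and $m(T)=c\,m_1e^{u(T)/\lambda}$ for some $c>0$. If $\lambda=\infty$, conservation of mass gives $c=1$. Otherwise we absorb $c$ by adding a constant to $u$. Finally, $\psi(T)$ is a multiple of $(m_1/\varphi(T))^{1/\rho}$ and so lies in $C^\alpha$. By \eqref{eq:duhamel} and \eqref{eq:Dpsi},
\[
[\psi(t)]_\alpha\le[\psi(T)]_\alpha+C\int_t^T(r-t)^{-\alpha/2}(T-r)^{-1/2}\,dr\le C .
\]
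This proves the theorem. \qed

\subsection{Proof of Theorems~\ref{thm:hard} and~\ref{thm:soft}}
In both theorems $\rho\in[1,2]$. We fix an even $\chi\in C_c^\infty((-1,1))$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. From now on ``periodic'' means $2\pi$-periodic in $x$, and
\[
\delta(x):=\operatorname{dist}(x,\pi\Z),\qquad \sigma(x):=\sgn(\sin x),\qquad I:=(-2,2).
\]
An odd periodic continuous function vanishes on $\pi\Z$. For periodic $h$, $j\ge1$ and $0<\gamma<1$, we have the standard bounds
\begin{equation}\label{eq:heat}
\|\partial^jP_\tau h\|_\infty\le Ce^{-\tau/4}\tau^{-j/2}\|h\|_\infty,\qquad
\|\partial^jP_\tau h\|_\infty\le Ce^{-\tau/4}\tau^{(\gamma-j)/2}[h]_\gamma .
\end{equation}

\subsubsection*{Step 1: The Hamiltonian}
Define
\[
E(\xi):=P_1\sgn(\xi),\qquad \omega(\xi):=\int_0^\infty ke^{-k^2/2}\cos(k\xi)\,dk .
\]
The map $E:\R\to(-1,1)$ is an odd increasing diffeomorphism. The function $\omega$ is even, $\omega(0)=1$ and $|\omega|\le1$. It is the derivative of $\int_0^\infty e^{-k^2/2}\sin(k\xi)\,dk$, which vanishes at $\xi=0$ and tends to zero at infinity. Hence $\omega<0$ on some open interval.

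Choose an even smooth $K_1$ with $K_1(0)=0$, such that $K_1''\ge0$ is nonzero and has compact support in $\{p\in(-1,1):\omega(E^{-1}(p))<0\}$. For $a\ge1$ put
\begin{equation}\label{eq:J}
J(a):=-\int_{-a}^aK_1''(p)\,\omega\bigl(E^{-1}(p/a)\bigr)\,dp .
\end{equation}
Then $J(1)>0$, and we multiply $K_1$ by a positive constant so that $J(1)=2$. Let $a_0:=\|K_1''\|_{L^1}\ge2$. The function $J$ is continuous and $J(a_0)\le a_0$. So for each $\rho\in[1,2]$ there is $a\in[1,a_0]$ with
\begin{equation}\label{eq:balance}
J(a)=\rho a .
\end{equation}

Set $K(p):=K_1(p)\chi(p/L)$ with $L\ge2(a_0+1)$. Since $K_1'$ is bounded and $K_1''\ge0$, we have $K''\ge-C/L$. Fix $L$ so that $H''\ge\frac12$. The function $K$ vanishes near $0$, so its radial extension to $\R^d$ is smooth. The Hessian of the extended $H$ has eigenvalues $H''(|p|)$ and $H'(|p|)/|p|$, both at least $\frac12$. This is the Hamiltonian of the two theorems. It does not depend on $\lambda$, $T$ or $f$.

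We now fix $\rho$ and $a$ satisfying \eqref{eq:balance}. Note that $K=K_1$ on $[-a-1,a+1]$, and that $K''$ vanishes near $\pm a$.

\subsubsection*{Step 2: The singular solution for $\eps=0$}
Let
\[
W_0(s):=aP_s\sigma,\qquad B:=K''(W_0),\qquad q:=\partial\bigl(K'(W_0)\bigr)=B\,\partial W_0 .
\]
The functions $B$ and $q$ are even in $x$, and $\|q(s)\|_\infty\le Cs^{-1/2}$. Since $|W_0-a\sigma|\le4ae^{-\delta(x)^2/(2s)}$, there are $R,\eta_0>0$ such that
\begin{equation}\label{eq:support}
K''\bigl(W_0(s,x)+p\bigr)=0\qquad\text{whenever }\delta(x)\ge R\sqrt s\text{ and }|p|\le\eta_0 .
\end{equation}
The self-similar counterparts of $B$ and $q$ on the line are
\[
B_*(s,x):=\beta(x/\sqrt s),\quad q_*(s,x):=s^{-1/2}Q(x/\sqrt s),\qquad \beta:=K''(aE),\quad Q:=aE'\beta .
\]
Both $\beta$ and $Q$ are even and belong to $C_c^\infty(\R)$. Because $\sigma=\sgn$ on $(-\pi,\pi)$,
\begin{equation}\label{eq:flat}
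|B-B_*|+|q-q_*|\le Ce^{-1/(Cs)}\qquad\text{on }(0,1]\times I .
\end{equation}
Errors of this size are harmless.

\begin{lemma}\label{lem:local}
Suppose that $|F(r,x)|\le Cr^{-1/2}$ on $(0,1]\times\R$ and $|F(r,x)|\le Ce^{-1/(Cr)}$ on $(0,1]\times I$. Then $\int_0^1\partial^jP_rF(r)\,dr$ is smooth on $I$ for every $j\ge0$.
\end{lemma}

\begin{proof}
Split $F$ into its parts in $I$ and outside $I$. On a compact subset of $I$, every derivative of $P_rF(r)$ is bounded by a power of $r$ times $e^{-c/r}$, for some $c>0$.
\end{proof}

Define
\[
Z_0(s):=\int_s^\infty\partial P_{r-s}\,q(r)\,dr,\qquad s\ge0 .
\]

\begin{proposition}\label{prop:base}
The function $Z_0$ is odd, periodic and bounded. It is continuous except possibly on $\{0\}\times\pi\Z$. The function $Z_0(0)-\rho a\sigma$ agrees off $\pi\Z$ with a smooth function.
\end{proposition}

\begin{proof}
Write $\tau=r-s$ and $A=|\partial P_\tau q(r)(x)|$. We have three bounds:
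\[
A\le Ce^{-\tau/4}\tau^{-1/2}r^{-1/2},\qquad A\le C\delta(x)\tau^{-1}r^{-1/2},\qquad
A\le\frac{Cr^{-1/2}}{\delta(x)}\ \text{ if }2R\sqrt r\le\delta(x).
\]
The first is \eqref{eq:heat}. The second follows from \eqref{eq:heat} with $j=2$, because $\partial P_\tau q(r)$ vanishes on $\pi\Z$. For the third, \eqref{eq:support} puts the support of $q(r)$ at distance at least $\delta(x)/2$ from $x$, and $\int_{|y|\ge h}|G_\tau'|=2G_\tau(h)\le C/h$.

Use the first bound for $r\le2s$, the third for $r\le\delta(x)^2/(4R^2)$, and the second for the remaining $r$, where $\tau\ge r/2$. Each range contributes at most a constant. So $Z_0$ is bounded. The first and third bounds also give the stated continuity, by dominated convergence in $\tau$.

For the trace, consider
\[
Z_*(x):=\int_0^\infty\partial P_rq_*(r)(x)\,dr=\int_0^\infty(P_1Q)'(x/\sqrt r)\,\frac{dr}r .
\]
The parts of $Z_0(0)$ and $Z_*$ with $r\le1$ differ by a smooth function on $I$, by \eqref{eq:flat} and Lemma~\ref{lem:local}. The part of $Z_0(0)$ with $r\ge1$ is smooth by \eqref{eq:heat}. So is the corresponding part of $Z_*$: since $(P_1Q)'$ is odd, the integrand and each of its $x$-derivatives are $O(r^{-3/2})$ on $I$. Thus $Z_0(0)-Z_*$ is smooth on $I$.

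Let $\widehat Q(k)=\int Q(\xi)\cos(k\xi)\,d\xi$. Then
$(P_1Q)'(\xi)=-\frac1\pi\int_0^\infty ke^{-k^2/2}\widehat Q(k)\sin(k\xi)\,dk$.
For $x>0$, substitute $\xi=x/\sqrt r$ and use $\int_0^\infty\xi^{-1}\sin(k\xi)\,d\xi=\pi/2$, whose partial integrals are uniformly bounded. We get
\[
Z_*(x)=2\int_0^\infty(P_1Q)'(\xi)\,\frac{d\xi}\xi=-\int_0^\infty ke^{-k^2/2}\widehat Q(k)\,dk=-\int_\R Q\,\omega\,d\xi=J(a).
\]
The last equality is the substitution $p=aE(\xi)$. By oddness and \eqref{eq:balance}, $Z_*=\rho a\sgn$. This proves the claim on $I$. Both $Z_0$ and $\sigma$ change sign under $x\mapsto x+\pi$, and the intervals $I+\pi\Z$ cover $\R$.
\end{proof}

\subsubsection*{Step 3: Inverting the linearized terminal condition}
Let $\gamma\in(0,1)$; its value is chosen below. We use three Banach spaces.
\begin{itemize}
\item $X$ consists of the odd periodic $C^\gamma$ functions, with norm $[\,\cdot\,]_\gamma$. Its elements satisfy $|v|\le[v]_\gamma\delta^\gamma$.
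\item $\mc X$ consists of the continuous functions $F$ on $(0,\infty)\times\R$ with $F(s)\in X$ and $\|F\|:=\sup_s[F(s)]_\gamma<\infty$.
\item $\mc Y$ consists of the bounded continuous functions on $(0,\infty)\times\R$ that are even and periodic, with the supremum norm.
\end{itemize}
For $v\in X$ we write $Pv$ for $s\mapsto P_sv$, so that $\|Pv\|\le[v]_\gamma$. Define
\begin{gather*}
\mc I_-F(s)=\int_0^s\partial P_{s-r}F(r)\,dr,\qquad
\mc I_+F(s)=\int_s^\infty\partial P_{r-s}F(r)\,dr,\\
\mc SF(s)=\int_s^\infty\partial^2P_{r-s}F(r)\,dr,\qquad
\mc N(w)=K'(W_0+w)-K'(W_0)-Bw .
\end{gather*}
The next lemma is proved in Appendix~\ref{app:mapping}.

\begin{lemma}\label{lem:mapping}
The operators $\mc I_\pm:\mc Y\to\mc X$ and $\mc S:\mc X\to\mc X$ are bounded. Their values extend continuously to $s=0$, with the same bounds and formulas. Multiplication by $B$ is bounded on $\mc X$. For $\theta\le\min\{1,\eta_0/2\}$, the map $\mc N$ sends the ball of radius $\theta$ in $\mc X$ into $\mc X$ and is $C\theta$-Lipschitz there.
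\end{lemma}

If $W(0)$ is perturbed by $v\in X$, the first-order change of $Z(0)$ is
\[
\mc Lv:=\mc S(B\,Pv)(0)=\int_0^\infty\partial^2P_r\bigl(B(r)P_rv\bigr)\,dr .
\]

\begin{proposition}\label{prop:inverse}
There are $\gamma\in(0,1)$ and a bounded linear operator $\mc R:X\to X$ such that
\[
(\rho-\mc L)\mc Rh-h\in C^\infty(\R)\qquad\text{for every }h\in X .
\]
\end{proposition}

\begin{proof}
\emph{(i) The model operator.} Let $X_*$ be the space of odd measurable functions on $\R$ with $\|v\|_*:=\sup_{x\ne0}|x|^{-\gamma}|v(x)|<\infty$. It contains $X$. Define $\mc L_*$ on $X_*$ by the formula for $\mc L$, with $B_*$ in place of $B$. By scaling,
\[
\partial^2P_r\bigl(B_*(r)P_rv\bigr)(x)=\int_0^\infty r^{-3/2}\kappa_1\Bigl(\frac x{\sqrt r},\frac y{\sqrt r}\Bigr)v(y)\,dy,
\]
where
\[
\kappa_1(x,y)=\int_\R G''(x-z)\,\beta(z)\bigl[G(z-y)-G(z+y)\bigr]dz .
\]
Since $\beta$ is even and has compact support, $\kappa_1$ is a Schwartz function that is odd in each variable. Hence $\kappa_1=xy\,g(x,y)$ with $g$ a Schwartz function. It follows that
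\[
\mc L_*v(x)=\int_0^\infty\kappa(x,y)v(y)\,dy,\qquad
\kappa(x,y)=xy\int_0^\infty r^{-5/2}g\Bigl(\frac x{\sqrt r},\frac y{\sqrt r}\Bigr)dr .
\]
The last integral is smooth on $\R^2\setminus\{0\}$ and homogeneous of degree $-3$. So, for $y>0$ and $j\ge1$,
\begin{equation}\label{eq:kappa}
|\kappa(x,y)|\le\frac{C|x|y}{(|x|+y)^3},\qquad
|\partial_x^j\kappa(x,y)|\le\frac{C_j\,y}{(|x|+y)^{2+j}} .
\end{equation}
The first bound also holds with $|g|$ in place of $g$, which justifies the exchange of integrals.

As $\gamma<1$, the bounds \eqref{eq:kappa} give $|\mc L_*v|\le C\|v\|_*|x|^\gamma$ and $|(\mc L_*v)'|\le C\|v\|_*|x|^{\gamma-1}$. They also give the following facts.
\begin{enumerate}
\item[(a)] $[\mc L_*v]_\gamma\le C\|v\|_*$, and $\mc L_*v$ is smooth on $\R\setminus\{0\}$.
\item[(b)] If $v\in X_*$ vanishes near $0$, then $\mc L_*v$ is smooth on $\R$.
\end{enumerate}
We shall also use:
\begin{enumerate}
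\item[(c)] If $v\in X$, then $\mc Lv-\mc L_*v$ is smooth on $I$.
\end{enumerate}
For the part $r\le1$ in (c), apply Lemma~\ref{lem:local} to $(B-B_*)Pv$. The part $r\ge1$ of $\mc Lv$ is smooth by \eqref{eq:heat}. In the part $r\ge1$ of $\mc L_*v$, the integrand is odd and its $j$-th derivative is $O(r^{-1-j/2})$, so this part is smooth too.

\smallskip
\emph{(ii) The choice of $\gamma$.} The kernel $\kappa$ does not depend on $\gamma$. By \eqref{eq:kappa}, its Mellin transform
\[
\widetilde\kappa(\zeta):=\int_0^\infty\kappa(1,y)\,y^\zeta\,dy
\]
is holomorphic for $-2<\operatorname{Re}\zeta<1$. It tends to zero along vertical lines, by the Riemann--Lebesgue lemma. Hence $\rho-\widetilde\kappa$ is not identically zero and has at most countably many zeros. Fix $\gamma\in(0,1)$ such that none of them has real part $\gamma$.

The substitution $v(e^\vartheta)=e^{\gamma\vartheta}\bar v(\vartheta)$ identifies $X_*$ with the bounded measurable functions on $\R$. Since $\kappa$ is homogeneous of degree $-1$, it turns $\mc L_*$ into convolution with
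\[
\ell(\vartheta):=\kappa(1,e^{-\vartheta})\,e^{-(1+\gamma)\vartheta}\in L^1(\R),\qquad
\widehat\ell(\tau)=\int\ell(\vartheta)e^{-i\tau\vartheta}\,d\vartheta=\widetilde\kappa(\gamma+i\tau).
\]
Wiener's lemma \cite[Chapter~2]{GLS} states that if $\ell\in L^1(\R)$, $\rho\neq0$ and $\rho-\widehat\ell$ has no real zero, then $(\rho-\widehat\ell)^{-1}=\rho^{-1}+\widehat{\ell_1}$ for some $\ell_1\in L^1(\R)$. Therefore $\rho-\mc L_*$ has a bounded inverse on $X_*$.

\smallskip
\emph{(iii) Patching.} Let $h\in X$. For $j=0,1$, the function $h_j:=\chi\,h(\cdot+j\pi)$ belongs to $X_*$. Put $v_j:=(\rho-\mc L_*)^{-1}h_j$, and let $g_j$ be the periodic extension of $\chi\,\mc L_*v_j$. Define
\[
\mc Rh:=\rho^{-1}\bigl(h+g_0+g_1(\cdot-\pi)\bigr).
\]
By (a), $\mc R$ is bounded on $X$. On $[-\frac12,\frac12]$ we have $\mc Rh=\rho^{-1}(h_0+\mc L_*v_0)=v_0$. The error is
\[
(\rho-\mc L)\mc Rh-h=g_0+g_1(\cdot-\pi)-\mc L\mc Rh .
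\]
It is smooth on $I\setminus\{0\}$ by (a) and (c). Near $0$, by (c), it differs by a smooth function from $\mc L_*(v_0-\mc Rh)$, which is smooth by (b). Finally, $B$ is $\pi$-periodic, so $\mc L$ commutes with translation by $\pi$. The same argument therefore applies on $I+\pi$.
\end{proof}

\subsubsection*{Step 4: The exact solution for small $\eps$}
Fix $\gamma$ and $\mc R$ from Proposition~\ref{prop:inverse}. Constants below may depend on $f$, but not on $\eps$. Let $\mc B_\eps$ be the set of $(w,z)\in\mc X^2$ with $\|w\|,\|z\|\le\sqrt\eps$. For $(w,z)\in\mc B_\eps$, put $W=W_0+w$, $Z=Z_0+z$ and
\begin{equation}\label{eq:m}
m(s,x):=c(s)\exp\Bigl(\eps\int_0^x(Z-W)(s,y)\,dy\Bigr),
\end{equation}
where $c(s)$ makes the mean of $m(s)$ equal to one. Since $Z-W$ is odd, periodic and bounded, $m$ is even and periodic, and $|m-1|\le C\eps$. For small $\eps$, the functions $F_1,F_2$ of \eqref{eq:F} are thus bounded Lipschitz maps from $\mc B_\eps$ to $\mc Y$, uniformly in $\eps$. Define successively
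\[
A_1:=\eps\,\mc I_-F_1,\qquad
A_2:=\mc S\bigl(BA_1+\mc N(w)\bigr)+\eps\,\mc I_+F_2,\qquad
v:=\mc R\bigl(A_2(0)\bigr),
\]
and
\[
\Phi(w,z):=\bigl(Pv+A_1,\ \mc S(B\,Pv)+A_2\bigr).
\]
By Lemma~\ref{lem:mapping} and $\mc N(0)=0$, the map $\Phi$ is bounded by $C\eps$ on $\mc B_\eps$ and is $C\sqrt\eps$-Lipschitz. For small $\eps$ it is a contraction of $\mc B_\eps$. Its fixed point satisfies
\begin{equation}\label{eq:fixed}
W=P(a\sigma+v)+\eps\,\mc I_-F_1,\qquad
Z=Z_0+\mc S\bigl(K'(W)-K'(W_0)\bigr)+\eps\,\mc I_+F_2 .
\end{equation}
So $(W,Z)$ is a bounded distributional solution of \eqref{eq:WZ} on $(0,\infty)\times\R$.

This solution is smooth for $s>0$. Indeed, the first equation in \eqref{eq:WZ} gives $W\in C^\alpha$ locally, and the second then gives $Z\in C^\alpha$. If both are locally $C^{k+\alpha}$, so are $m$, $F_1$ and $F_2$. The first equation then gives $W\in C^{k+1+\alpha}$, and the second gives the same for $Z$.

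As $s\to0$, the functions $W$ and $Z$ converge boundedly, and pointwise off $\pi\Z$, to
\[
W(0)=a\sigma+v,\qquad Z(0)=Z_0(0)+\mc Lv+h,\qquad\text{where }h:=A_2(0),\ v=\mc Rh .
\]
In particular $m$ is continuous up to $s=0$. By Propositions~\ref{prop:base} and~\ref{prop:inverse},
\begin{equation}\label{eq:smoothtrace}
Z(0)-\rho W(0)=\bigl[Z_0(0)-\rho a\sigma\bigr]-\bigl[(\rho-\mc L)\mc Rh-h\bigr]
\end{equation}
agrees off $\pi\Z$ with a smooth function.

\subsubsection*{Step 5: Return to the planning problem}
Let $U^0(x)=\int_0^xW(0,y)\,dy$, which is periodic and Lipschitz, and put
\[
U(s):=P_sU^0+\eps\int_0^sP_{s-r}F_1(r)\,dr .
\]
Then $U$ is continuous up to $s=0$. By \eqref{eq:fixed}, $\partial U=W$, and
\begin{equation}\label{eq:U}
\partial_sU-\tfrac12\partial^2U+\eps H(\partial U)=\eps f(m).
\end{equation}
We claim that
\begin{equation}\label{eq:FP}
-\partial_sm-\tfrac12\partial^2m-\eps\,\partial\bigl(mH'(W)\bigr)=0 .
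\end{equation}
Write the left-hand side as $m\,e$, and let $Y=Z-W$, so that $\partial\log m=\eps Y$. Then
\[
\eps^{-1}\partial e=-\partial_sY-\tfrac12\partial^2Y-\partial^2\bigl(H'(W)\bigr)-\eps\,\partial\bigl(\tfrac12Y^2+YH'(W)\bigr).
\]
On the other hand, \eqref{eq:WZ} and \eqref{eq:F} give
\[
-\partial_sY-\tfrac12\partial^2Y=\partial^2\bigl(H'(W)\bigr)+\eps\,\partial(F_1+F_2),\qquad
F_1+F_2=\tfrac12Y^2+YH'(W).
\]
So $e$ depends only on $s$. The left-hand side of \eqref{eq:FP} has mean zero, because $m(s)$ has mean one. Hence $e=0$.

Take $\eps=1/n$ with $n$ a large integer, and define on $[0,T]\times\T^d$
\[
u(t,x):=\tfrac1nU\bigl(n^2(T-t),nx_1\bigr),\qquad \bar m(t,x):=m\bigl(n^2(T-t),nx_1\bigr).
\]
Since $H$ is radial, \eqref{eq:U} and \eqref{eq:FP} show that $(u,\bar m)$ solves the two equations in \eqref{eq:mfg}. The gradient $Du$ is bounded, and \eqref{eq:corner} holds. Set
\[
m_0:=\bar m(0),\qquad m_1:=\bar m(T)\,e^{-u(T)/\lambda}.
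\]
The density $m_0$ is smooth and positive, because $n^2T>0$. The function $m_1$ is positive and Lipschitz, depends only on $x_1$, and satisfies
\[
\partial_{x_1}\log m_1(x)=\bigl(Z(0)-\rho W(0)\bigr)(nx_1)\qquad\text{almost everywhere}.
\]
By \eqref{eq:smoothtrace}, $m_1$ is smooth. If $\lambda=\infty$, it has mass one. Otherwise we normalize it by adding a constant of size $O(1/n)$ to $u$. In both cases $\|m_i-1\|_\infty\le C/n$, which is at most $\eta$ for large $n$.

Thus $(u,\bar m)$ is a solution for the smooth data $m_0,m_1$. By \eqref{eq:corner}, $u(T)\notin C^1$. By Proposition~\ref{prop:unique}, every solution has the same terminal cost up to a constant, so none is classical. If $\lambda<\infty$, the density $\bar m(T)=m_1e^{u(T)/\lambda}$ is not $C^1$ either. \qed

\section{Future direction}\label{sec:future}

\paragraph{Bounded controls.}
Our examples have a discontinuous but bounded optimal feedback. They do not decide whether $Du$ is bounded for every uniformly convex Hamiltonian. By Theorem~\ref{thm:exist}, a failure of $C^\alpha$ regularity with $\alpha<1$ and bounded $f$ would need a Hamiltonian outside the class considered here.

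\paragraph{The threshold.}
The balance \eqref{eq:balance} requires a definite oscillation of $H''$. It would be interesting to find the largest ratio $\sup H''/\inf H''$ that guarantees smooth solutions in dimension one. We also do not know whether corners occur for an open set of smooth data.

\appendix
\section{Deferred proofs}\label{app}

\subsection{Proof of Proposition~\ref{prop:unique}}\label{app:unique}
Let $(u,m)$ and $(\bar u,\bar m)$ be solutions, and put $\Lambda(t)=\int(u-\bar u)(m-\bar m)$. Write $\mc D(p,p')=H(p)-H(p')-DH(p')\cdot(p-p')$. For $0<t<T$, integration by parts gives
\[
\Lambda'(t)=-\int\Bigl[m\,\mc D(D\bar u,Du)+\bar m\,\mc D(Du,D\bar u)+\bigl(f(m)-f(\bar m)\bigr)(m-\bar m)\Bigr]\le0 .
\]
The function $\Lambda$ is continuous on $[0,T]$, with $\Lambda(0)=0$, and $\Lambda(T)\ge0$ by \eqref{eq:term}. Hence $\Lambda'=0$, and strict convexity gives $Du=D\bar u$ on $(0,T)\times\T^d$. Now $m$ and $\bar m$ solve the same Fokker--Planck equation. So $\int|m-\bar m|$ is nonincreasing in time, and $m=\bar m$. The first equation in \eqref{eq:mfg} then shows that $u-\bar u$ is constant. \qed

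\subsection{Proof of Lemma~\ref{lem:mapping}}\label{app:mapping}
The operators have the stated parities. Interpolation in \eqref{eq:heat} gives
\[
[\partial P_\tau h]_\gamma\le Ce^{-\tau/4}\tau^{-(1+\gamma)/2}\|h\|_\infty ,
\]
which is integrable in $\tau$. This bounds $\mc I_\pm$. For $\mc S$, let $|x-x'|=l$ and split the integral at $\tau=l^2$. The second bound in \eqref{eq:heat}, with $j=2$ and $j=3$, gives
\[
|\mc SF(s,x)-\mc SF(s,x')|\le C\|F\|\Bigl(\int_0^{l^2}\tau^{\gamma/2-1}d\tau+l\int_{l^2}^\infty\tau^{(\gamma-3)/2}d\tau\Bigr)\le C\|F\|\,l^\gamma .
\]
Continuity up to $s=0$ follows from \eqref{eq:heat} and dominated convergence in $\tau$.

Next let $h\in X$, and let $g$ be an even periodic $C^\gamma$ function that vanishes where $\delta\ge R\sqrt s$. Then
\begin{equation}\label{eq:product}
[gh]_\gamma\le C\bigl(\|g\|_\infty+\min\{1,s\}^{\gamma/2}[g]_\gamma\bigr)[h]_\gamma .
\end{equation}
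Indeed, when comparing the values at $x$ and $x'$, we may assume $g(x')\neq0$. Then $|h(x')|\le C\min\{1,s\}^{\gamma/2}[h]_\gamma$, and
\[
|(gh)(x)-(gh)(x')|\le|g(x)|\,|h(x)-h(x')|+|h(x')|\,|g(x)-g(x')| .
\]
Since $[W_0(s)]_\gamma\le Cs^{-\gamma/2}$, the bound for multiplication by $B$ follows from \eqref{eq:support} and \eqref{eq:product}.

Finally let $\|w_0\|,\|w_1\|\le\theta$, and put $w_t=(1-t)w_0+tw_1$. Then $\|w_t\|_\infty\le2\theta\le\eta_0$, and
\[
\mc N(w_1)-\mc N(w_0)=g\,(w_1-w_0),\qquad g=\int_0^1\bigl[K''(W_0+w_t)-K''(W_0)\bigr]dt .
\]
The function $g$ is even, and by \eqref{eq:support} it vanishes where $\delta\ge R\sqrt s$. As the third and fourth derivatives of $K$ are bounded,
\[
\|g(s)\|_\infty\le C\theta,\qquad [g(s)]_\gamma\le C\theta\bigl(1+[W_0(s)]_\gamma\bigr).
\]
Now \eqref{eq:product} gives $\|\mc N(w_1)-\mc N(w_0)\|\le C\theta\|w_1-w_0\|$. \qed

\end{document}
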